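\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}

\newcommand{\cp}[1]{\langle #1\rangle}
\newcommand{\vv}{\mathbf v}

\title{Deterministic Obvious Strategyproofness Costs a Nearly Logarithmic Factor under Decreasing Marginal Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When identical units are sold to bidders with decreasing marginal values, a strategyproof auction can maximize welfare. The best known deterministic \emph{obviously} strategyproof (OSP) auction is only $O(\log n)$-approximate \citep{GMR17}, and \citet{Ron24} asked whether a constant is possible.

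We answer in the negative and determine the optimal ratio. With $n$ bidders, $m$ units and $\mu=\min\{n,m\}$, it is $\Theta(\log\mu/\log\log\mu)$. The upper bound comes from an individually rational ascending auction that never pays the bidders. The lower bound holds for every deterministic OSP mechanism, with no restriction on payments, computation or communication, and already on a finite domain of valuations.
\end{abstract}

\section{Introduction}
The sale of identical units to bidders with decreasing marginal values is one of the oldest problems in auction theory. \citet{Vic61} gave a sealed-bid auction that maximizes welfare in dominant strategies, and \citet{Aus04} obtained the same outcome with an ascending price. To see that truthful bidding is best in these auctions, a bidder must compare her options separately for each possible behavior of her opponents.

Obvious strategyproofness (OSP), due to \citet{Li17}, removes the need for such reasoning. Whenever a bidder moves, the worst result of the truthful action must be at least as good for her as the best result of any other action. The ascending auction for one item has this property. With several items the requirement can be very expensive. \citet{Ron24} proves that, for $n$ additive, unit-demand or unknown single-minded bidders and $m$ items, deterministic OSP mechanisms that are individually rational and never pay the bidders cannot beat the trivial ratio $\min\{n,m\}$.

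Decreasing marginal values behave differently. \citet{GMR17} extend the deferred-acceptance auctions of \citet{MS20} to this setting and obtain an $O(\log n)$-approximate OSP auction. They also state a lower bound of $\sqrt2$, and to our knowledge no super-constant bound has been shown since. The lower bounds for knapsack auctions \citep{DGR17,FPV21} do not apply, since they use bidders for whom the units are complements. \citet{Ron24} leaves open whether a constant approximation exists. \citet{RS25} obtain one by randomizing over OSP mechanisms. They single out this class as the multi-parameter domain in which the power of deterministic mechanisms remains unknown.

\subsection{Our Contribution}
We settle this question. Writing $\mu=\min\{n,m\}$, we show that the best ratio of a deterministic OSP mechanism is
\[
\Theta\left(\frac{\log\mu}{\log\log\mu}\right).
\]

We first improve the upper bound (Theorem~\ref{thm:upper}). Our auction has the staged format of \citet{GMR17}, in which fewer and fewer bidders clinch larger and larger blocks of units. We let the blocks grow by a factor $\beta$ over $\beta$ stages. A revenue argument shows that the loss from the coarse blocks and the loss from dividing the supply among the stages add up, instead of multiplying.

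Our main result is the matching lower bound. The obstacle is that an OSP mechanism must make promises in order to learn. Roughly, if a low type can still win $s$ units when the mechanism tells it apart from higher types, then some higher type must be guaranteed $\Omega(s)$ units. We force an $\alpha$-approximate mechanism to promise an $\Omega(1/\alpha)$ fraction of the supply while an $\Omega(1/\alpha)$ fraction of the bidders may still have far larger values. We then repeat the argument on those bidders. After $O(\alpha)$ repetitions the promises exceed the supply. This proves the bound under the payment assumptions of \citet{Ron24} (Theorem~\ref{thm:nosub}).

Finally, we remove those assumptions (Theorem~\ref{thm:lower}). This needs a separate argument, because subsidies can be powerful: in binary allocation problems, \citet{Zha26} shows that they improve the ratio of randomized OSP mechanisms exponentially. In our setting they gain at most a constant factor. Together with the mechanism of \citet{RS25}, our bound also gives an unbounded gap between deterministic and randomized OSP mechanisms for decreasing marginal values.

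The lower bounds use three known tools. The first is to prune the mechanism to a smaller domain \citep{Li17} and to examine the first agent whose types diverge \citep{AG18,BG17,FV17}. The second is to cancel payments by adding two OSP inequalities, as in \citep{FV17} and, more generally, in the cycle-monotonicity method of \citet{FMPV18}. The third, used by \citet{Ron24}, is to bound the price paid by a high type through the individual rationality of a lower type that can win.

\section{Preliminaries}
\paragraph{Multi-Unit Auctions.}
There are $n$ bidders and $m$ identical units, and $\mu=\min\{n,m\}\ge2$. A \emph{type} is a function $t\colon\{0,\dots,m\}\to\mathbb Z_{\ge0}$ with $t(0)=0$ whose \emph{marginals} $t(x)-t(x-1)$ are non-negative and non-increasing in $x$. The \emph{value} of the type is $t(m)$. We write $\cp{s}$ for the type $x\mapsto\min\{x,s\}$. Non-negative integer combinations of types are types.

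Bidder $i$ has a private type in a public domain $D_i$. On a profile $\vv=(v_1,\dots,v_n)$, a mechanism gives her $x_i(\vv)$ units, with $\sum_i x_i(\vv)\le m$, and charges her $p_i(\vv)\in\mathbb R$. Her utility is $v_i(x_i(\vv))-p_i(\vv)$. The mechanism is \emph{$\alpha$-approximate} if its welfare $\sum_i v_i(x_i(\vv))$ is always at least a $1/\alpha$ fraction of the optimum. It is \emph{individually rational} if utilities are non-negative, and \emph{without subsidies} if payments are non-negative. All mechanisms below are deterministic.

\paragraph{Obvious Strategyproofness.}
We use the standard sequential form of a mechanism, which entails no loss of generality \citep{AG18,BG17}. A mechanism is a rooted tree. Each node $u$ carries a product set $D(u)=\prod_iD_i(u)$ of profiles, and the root carries $\prod_iD_i$. At an internal node $u$ one bidder $i$ moves: the children of $u$ partition $D_i(u)$ and leave the other factors unchanged. Every profile reaches a leaf, which specifies the allocation and the payments.

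The mechanism is \emph{OSP} if, whenever $i$ moves at $u$ and $\vv,\vv'\in D(u)$ go to different children,
\[
v_i(x_i(\vv))-p_i(\vv)\ \ge\ v_i(x_i(\vv'))-p_i(\vv').
\]

\paragraph{Boxes and Cuts.}
Fix an OSP mechanism. A \emph{box} is a product $R=\prod_iR_i$ of finite non-empty sets $R_i\subseteq D_i$. The \emph{outcomes} of a type $t\in R_i$ of bidder $i$ are the pairs $(x_i(\vv),p_i(\vv))$ with $\vv\in R$ and $v_i=t$. We say that $t$ \emph{can get} $y$ if some outcome of $t$ has at least $y$ units, and that $t$ is \emph{guaranteed} $y$ if all of them do. Both ``is guaranteed $y$'' and ``cannot get $y$'' remain true in every sub-box that retains $t$. Since a box is a product set, all guarantees can be claimed at once.

\begin{obs}\label{obs:supply}
If we choose one type for each of some distinct bidders in a box, then the amounts guaranteed to these types sum to at most $m$.
\end{obs}

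A \emph{cut} of $R$ consists of a bidder $i$ and a partition of $R_i$ into two non-empty \emph{sides} with the following property. For all types $t,t'$ on opposite sides, all outcomes $(x,p)$ of $t$ and all outcomes $(x',p')$ of $t'$,
\begin{equation}\label{eq:cut}
t(x)-p\ge t(x')-p'\qquad\text{and}\qquad t'(x')-p'\ge t'(x)-p.
\end{equation}
We then say that $t$ and $t'$ are \emph{separated}. The next lemma is the divergent-agent argument of \citep{AG18,BG17,FV17}. It is the only consequence of OSP that our lower bounds need.

\begin{lemma}\label{lem:cut}
Every box with more than one profile has a cut.
\end{lemma}
\begin{proof}
If all profiles of $R$ reach the same leaf, any partition of any $R_i$ into two non-empty sides is a cut. Otherwise, let $u$ be the first node at which two profiles of $R$ diverge, and let $i$ move at $u$. Then $R\subseteq D(u)$. Choose a child reached from $R$. Put the types of $R_i$ that go to this child on one side and the rest on the other. The OSP condition at $u$ gives \eqref{eq:cut}.
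\end{proof}

We also use the following form of two-cycle monotonicity \citep{FMPV18}.

\begin{lemma}\label{lem:mono}
Suppose that \eqref{eq:cut} holds and that $x\ge y$ for an integer $y$. Then $x'\ge y$ in each of the following cases:
\begin{enumerate}
\item[(i)] each of the first $y$ marginals of $t'$ exceeds $t(m)$;
\item[(ii)] $t'-t$ is non-decreasing and its first $y$ marginals are positive.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding the two inequalities gives $(t'-t)(x')\ge(t'-t)(x)$. If $x'<y\le x$, either hypothesis gives the strict reverse inequality.
\end{proof}

\section{An Improved Positive Result}
Let $M$ be the largest power of two with $M\le m$. Let $\beta\ge2$ be the smallest power of two with $\beta^\beta\ge\mu$. Then $\beta=O(\log\mu/\log\log\mu)$. Also $\beta\le M$, because $M^M\ge2M>m$. For $j=1,\dots,\beta$, define a block size and a quota by
\[
\Delta_j=\max\{1,\,M/\beta^{\beta+1-j}\},\qquad q_j=\frac{M}{\beta\Delta_j}.
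\]
These are positive integers, with $\Delta_{j+1}\le\beta\Delta_j$, $\Delta_\beta=M/\beta$ and $q_\beta=1$.

In the \emph{block auction}, every bidder starts active, with a personal unit price of $1/m$. Prices carry over from one stage to the next. To \emph{query} a bidder in stage $j$ is to ask whether she would buy $\Delta_j$ further units at her current unit price. If she refuses, she leaves for good and keeps her earlier purchases. Stage $j=1,\dots,\beta$ runs as follows.
\begin{enumerate}
\item Query every active bidder.
\item While more than $q_j$ bidders are active, take an active bidder of lowest price (breaking ties by index), double her price, and query her again.
\item Sell $\Delta_j$ units to every active bidder at her current unit price.
\end{enumerate}
A truthful bidder accepts exactly when the block adds at least its cost to her valuation. Each stage sells at most $M/\beta$ units, so the allocation is feasible. If all values are at most $v_{\max}\ge1$, each bidder is queried $O(\beta+\log(mv_{\max}))$ times.

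\begin{theorem}\label{thm:upper}
The block auction is OSP, individually rational, without subsidies, and $10\beta$-approximate.
\end{theorem}
\begin{proof}
Consider a queried bidder whose purchases so far give her utility $u$. Refusing yields exactly $u$. If the truthful answer is to accept, then truthful play yields at least $u$, since she only buys blocks that are worth their cost. If the truthful answer is to refuse, the average marginal in this block is below her price. Marginals do not increase and her price does not decrease, so the same holds for every later block. Hence no deviation yields more than $u$. This proves OSP. Truthful utilities and all payments are clearly non-negative.

Let $W$ be the welfare of the auction. Let $n_j$ be the number of buyers in stage $j$ and $r_j$ the revenue of that stage, so that $\sum_jr_j\le W$. Let $P_j$ be the highest price reached by any bidder by the end of stage $j$. Set $n_0=n$ and $P_0=1/m$. Only a lowest active price is ever doubled, so every buyer in stage $j$ pays at least $P_j/2$ per unit. Moreover, if $P_j>P_{j-1}$ then the loop in step~2 was entered, and so $n_j=q_j$. Therefore
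\begin{equation}\label{eq:rev}
n_j\Delta_jP_j\le2r_j,\qquad\text{and}\qquad MP_j\le2\beta r_j\ \text{ if }P_j>P_{j-1}.
\end{equation}
We also have
\begin{equation}\label{eq:entrants}
n_{j-1}(\Delta_j-1)\le M.
\end{equation}
For $j\ge2$ this follows from $n_{j-1}\Delta_j\le\beta q_{j-1}\Delta_{j-1}=M$. For $j=1$, if $\Delta_1>1$ then $\beta^\beta<m$, so $n\le\beta^\beta$ and $n\Delta_1\le M$.

Let $(o_1,\dots,o_n)$ be an optimal allocation. The \emph{loss} of bidder $i$ is $v_i(o_i)-v_i(x_i(\vv))$. A bidder who refuses price $1/m$ gains less than $1$ from the block. By integrality all her remaining marginals are zero, so her loss is at most $0$.

Now let $i$ leave in stage $j$ at a higher price. The refused block is worth at most $P_j\Delta_j$ to her, and every marginal beyond the block is at most $P_j$. Her loss is thus at most $P_jo_i+P_j(\Delta_j-1)$; this is trivial if $o_i=0$. We sum the two terms over all such bidders, assuming that there is at least one.

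The first terms sum to at most $mP_\beta\le2MP_\beta\le4\beta W$, by \eqref{eq:rev} for the last stage in which the highest price rose. The second terms of stage $j$ sum to at most $n_{j-1}(\Delta_j-1)P_j$, and they occur only if $P_j>P_0$. If $P_j>P_{j-1}$, this is at most $2\beta r_j$ by \eqref{eq:rev} and \eqref{eq:entrants}. Otherwise $j\ge2$, and it is at most $\beta n_{j-1}\Delta_{j-1}P_{j-1}\le2\beta r_{j-1}$. So the second terms also sum to at most $4\beta W$.

Finally, a bidder who never leaves receives at least $M/\beta\ge m/(2\beta)$ units. By concavity she obtains at least a $1/(2\beta)$ fraction of her value. The optimum is therefore at most $2\beta W+8\beta W$.
\end{proof}

\section{Mechanisms without Subsidies}\label{sec:nosub}
We turn to lower bounds. For the rest of the paper, $\alpha\ge2$ is a power of two and
\[
B=32\alpha,\qquad L=100\alpha,\qquad N=B^{2L+7}.
\]
We assume that $\mu\ge N$. For large $\mu$, this allows $\alpha=\Omega(\log\mu/\log\log\mu)$. As before, $M$ is the largest power of two not exceeding $m$, so that $N\le M\le m<2M$.

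\begin{theorem}\label{thm:nosub}
There is a finite domain on which no individually rational OSP mechanism without subsidies is $\alpha$-approximate.
\end{theorem}

We prove a version that tolerates an additive error in the two payment conditions, as we will need it in Section~\ref{sec:general}. Let $K\ge1$ be an integer. Bidder $i$ is \emph{$K$-anchored} in a box if there is a real number $\kappa$ such that
\[
\kappa\le p\le\kappa+t(x)+K
\]
for every $t\in R_i$ and every outcome $(x,p)$ of $t$. This property passes to sub-boxes.

\paragraph{The Types.}
The types are arranged in phases $d=1,\dots,L$. Let
\[
K_d=Km^{7(d-1)},\qquad k_d=B^{2L-d},\qquad S_d=M/k_d,\qquad\sigma_d=M/B^{d-1}.
\]
Within phase $d$, write $w=K_dm$ and $V=K_dm^5$. Let $s_0=0$ and $s_j=2^{j-1}$ for $1\le j\le\rho$, where $\rho$ is defined by $s_\rho=S_d$. The types of phase $d$ are
\begin{align*}
b_j&=w\cp{S_d}+w\cp{s_j}&&(0\le j\le\rho),\\
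h_j&=w\cp{S_d}+V\cp{s_j}&&(1\le j\le\rho),\\
\ell&=K_dm^3\cp{\sigma_d}.
\end{align*}
The types $b_j$ will force the mechanism to spread the supply over many bidders. The type $\ell$ must be able to win many units, at a price that is small for the types $h_j$ and for all later phases.

Let $F_d$ be the set of types of phases $d,\dots,L$. All these types have value at most $Km^{7L}$. Since $S_d\le M/B^L\le\sigma_{d'}$ for all $d,d'$, we have the following.

\begin{obs}\label{obs:future}
Every type in $F_d$ is constant from $\sigma_d$ on, and its first $S_d$ marginals are at least $K_dm$.
\end{obs}

\begin{prop}\label{prop:core}
An $\alpha$-approximate OSP mechanism has no box in which $k_1$ bidders are $K$-anchored and have type set $F_1$, while the other bidders have one type each, of total value at most $K$.
\end{prop}

Theorem~\ref{thm:nosub} follows by taking $K=1$, $\kappa=0$ and the domain $F_1\cup\{0\}$, with the other bidders at the zero type.

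\begin{proof}[Proof of Proposition~\ref{prop:core}]
Suppose that such a box exists. Subtracting a constant from all payments of a bidder affects neither OSP nor welfare. So we may assume that the outcomes of the $k_1$ anchored bidders satisfy
\begin{equation}\label{eq:anchor}
0\le p\le t(x)+K.
\end{equation}
Call a sub-box \emph{$d$-ready} if
\begin{itemize}
\item $k_d$ of these anchored bidders, called the \emph{players}, have type set $F_d$;
\item the other bidders have one type each, of total value at most $K_d$, and their guarantees sum to at least $(d-1)M/(48\alpha)$.
\end{itemize}
The given box is $1$-ready. No box is $L$-ready, by Observation~\ref{obs:supply} and $(L-1)M/(48\alpha)>2M$. It thus suffices to find a $(d+1)$-ready box inside each $d$-ready box with $d<L$.

Fix such a $d$-ready box. Put $E=\{\ell\}\cup F_{d+1}$ and, for $0\le q\le r\le\rho$,
\[
G[q,r]=\{b_q,\dots,b_r\}\cup\{h_{q+1},\dots,h_r\}.
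\]
We consider sub-boxes in which each player has her own indices $q\le r$ and is either \emph{open}, with type set $G[q,r]\cup E$, or \emph{closed}, with type set $G[q,r]$. Such a sub-box is \emph{admissible} if at least $k_{d+1}$ players are open and, for every player,
\begin{enumerate}
\item[(A1)] $b_q$ is guaranteed $s_q/8$;
\item[(A2)] either $r=\rho$, or $b_r$ cannot get $s_{r+1}$;
\item[(A3)] if she is closed, then $h_j$ is guaranteed $s_j$ for all $q<j\le r$.
\end{enumerate}
The $d$-ready box is admissible, with all players open, $q=0$ and $r=\rho$. Let $R$ be an admissible box that is minimal under inclusion. For every player in $R$,
\begin{equation}\label{eq:canget}
b_{j-1}\text{ can get }s_j\qquad\text{for all }q<j\le r,
\end{equation}
since otherwise we could replace her index $r$ by $j-1$.

By Lemma~\ref{lem:cut}, $R$ has a cut. Its bidder $i$ is a player, because the others have one type each. The next two claims concern her types and indices.

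\begin{claim}\label{cl:triple}
If the cut separates two of $b_{j-1},b_j,h_j$ for some $q<j\le r$, then $b_j$ is guaranteed $s_j/8$.
\end{claim}
\begin{proof}
By \eqref{eq:canget}, $b_{j-1}$ has an outcome $(x,p)$ with $x\ge s_j$. By \eqref{eq:anchor},
\[
w\min\{x,S_d\}-p\ge-ws_{j-1}-K.
\]
We show that $b_j$ has utility at least $u=w(s_j-s_{j-1})-K$ in each of its outcomes. If $b_j$ is separated from $b_{j-1}$, this follows from \eqref{eq:cut} and $b_j(x)-p\ge u$.

Otherwise $h_j$ is separated from both. Let $(x',p')$ be an outcome of $h_j$ and put $y=\min\{x',s_j\}$. The inequality $h_j(x')-p'\ge h_j(x)-p$ gives
\[
w\min\{x',S_d\}-p'\ge V(s_j-y)-ws_{j-1}-K.
\]
Adding $wy$ and using $V\ge w$, we get $b_j(x')-p'\ge u$. Now apply \eqref{eq:cut} to $b_j$ and $h_j$.

Since $s_j-s_{j-1}\ge s_j/2$ and $K\le w/4$, we have $u\ge ws_j/4$. Payments are non-negative and the marginals of $b_j$ are at most $2w$. So utility $u$ requires at least $s_j/8$ units.
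\end{proof}

In the case of Claim~\ref{cl:triple} we could replace $q$ by $j$, against minimality. Hence none of these triples is split. Consecutive triples overlap, so all of $G[q,r]$ lies on one side of the cut. Thus $i$ is open, and the other side $Y$ is a non-empty subset of $E$.

\begin{claim}\label{cl:high}
For all $q<j\le r$, the type $h_j$ is guaranteed $s_j$.
\end{claim}
\begin{proof}
Let $i$ have type $\ell$ and let every other player have her own type $b_q$. The bidders other than $i$ have total value at most $K_d+2wM\le3K_dm^2$. So the outcome $(x,p)$ of $i$ satisfies $\ell(x)\ge\ell(m)/\alpha-3K_dm^2$, which gives
\[
x\ge\sigma_d/\alpha-3/m\ge\sigma_{d+1}\ge S_d.
\]
By \eqref{eq:anchor}, $p\le P$, where $P=K_dm^4+K<V$.

We deduce that some type in $Y$ has an outcome with at least $S_d$ units and payment at most $P$. This is clear if $\ell\in Y$. Otherwise take $f\in Y\subseteq F_{d+1}$ and an outcome $(x',p')$ of $f$. Since $f$ is separated from $\ell$, Observation~\ref{obs:future} gives
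\[
f(x')-p'\ge f(x)-p\ge f(m)-P.
\]
Hence $p'\le P$ and, as $p'\ge0$, also $f(m)-f(x')\le P$. The first $S_d$ marginals of $f$ are at least $K_{d+1}m>P$, so $x'\ge S_d$.

The type $h_j$ is separated from all of $Y$ and is constant from $S_d$ on. Its utility is therefore always at least $h_j(m)-P$. With fewer than $s_j$ units it would be at most $h_j(m)-V$, which is smaller.
\end{proof}

By Claim~\ref{cl:high}, closing player $i$ preserves (A1)--(A3). Since $R$ is minimal, it must have exactly $k_{d+1}$ open players.

Now consider the profile in which every player has her own type $b_r$. The optimum is at least $k_dwS_d=wM$. The open players contribute at most $2wS_dk_{d+1}=2wM/B$ to the welfare. A closed player contributes at most $3ws_r$. Indeed, by (A2) she receives nothing if $r=0$ and fewer than $2s_r$ units if $0<r<\rho$, and her value is $2ws_r$ if $r=\rho$. Thus
\[
\frac{wM}{\alpha}\le K_d+\frac{2wM}{B}+3w\sum_{\text{closed}}s_r .
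\]
The first two terms on the right sum to at most $wM/(2\alpha)$, so $\sum_{\text{closed}}s_r\ge M/(6\alpha)$.

Restrict each closed player to $h_r$ if $q<r$, and to $b_r$ if $q=r$. By (A3) or (A1) she is guaranteed $s_r/8$, so these guarantees sum to at least $M/(48\alpha)$. Restrict each open player to $F_{d+1}$. The bidders with one type now have total value at most $K_d+(w+V)M\le K_{d+1}$. The resulting box is $(d+1)$-ready.
\end{proof}

\section{Mechanisms with Arbitrary Payments}\label{sec:general}
A mechanism with subsidies might keep its promises in money instead of units. We now show that this does not avoid the lower bound.

\begin{theorem}\label{thm:lower}
Let $\alpha\ge2$ be a power of two with $(32\alpha)^{200\alpha+7}\le\mu$. There is a set of $O(\alpha^3\log m)$ types, of value $m^{O(\alpha^3)}$, such that no OSP mechanism whose domains contain this set is $\alpha$-approximate, whatever its payments.
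\end{theorem}

We reduce the theorem to Proposition~\ref{prop:core}. The link is that separating two types of small value anchors all the types of a bidder.

\begin{lemma}\label{lem:anchor}
If a cut of a box separates two types of value at most $K/2$, then its bidder is $K$-anchored in that box.
\end{lemma}
\begin{proof}
Fix one outcome for each of the two types, with payments $p'$ and $p''$. Let $(x,p)$ be an outcome of any type $t$ of this bidder. Then $t$ is separated from one of the two types. If $\bar p\in\{p',p''\}$ is the corresponding payment, \eqref{eq:cut} gives
\[
\bar p-K/2\le p\le\bar p+t(x).
\]
Applying the left inequality to the two fixed outcomes shows that $|p'-p''|\le K/2$. We can therefore take $\kappa=\min\{p',p''\}-K/2$.
\end{proof}

Proposition~\ref{prop:core} thus prevents the mechanism from making such cuts for many bidders who retain their high types. We will show that it must then promise $M/B^3$ units in each of $T=2B^3$ successive rounds.

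\paragraph{The Types.}
Let $\gamma_e=m^{8(e-1)}$ and $K=\gamma_{T+1}$, and let $F_1$ be the set of Section~\ref{sec:nosub} for this $K$. Define the quantities
\[
\theta=\frac MB,\qquad y_0=S_1=\frac{M}{B^{2L-1}},\qquad y_1=\frac{y_0}{B},\qquad y_2=\frac{y_0}{B^2},\qquad y_3=\frac{y_0}{B^5}.
\]
They are powers of two, and $y_3\ge B^3$. Let $a_0=0$ and $a_j=2^{j-1}y_3$ for $1\le j\le J$, where $J$ is defined by $a_J=M$. Within round $e\in\{1,\dots,T\}$, write $\gamma=\gamma_e$ and $\omega=\gamma m^2$. The types of round $e$ are
\[
z_j=\gamma\cp{m}+(\omega+j)\cp{a_j}\quad(0\le j\le J),\qquad c=\gamma m^4\cp{m}+\gamma m^6\cp{y_1}.
\]
As $J\le\omega$, we have $z_j(m)\le3\gamma m^3$ and $c(m)\le2\gamma m^7$. Let $Z_e$ consist of $F_1$ and the types of rounds $e,\dots,T$, so that $Z_{T+1}=F_1$.

\begin{obs}\label{obs:steep}
In round $e$, all marginals of $c$, and the first $y_0$ marginals of every type in $Z_{e+1}$, exceed $z_J(m)$.
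\end{obs}

Finally, let $H=Km^{7L+1}$, which exceeds the value of every type in $Z_1$. We add two types, called \emph{probes}:
\[
g_0=H\cp{y_0},\qquad g_2=H\cp{y_2}.
\]
The set in Theorem~\ref{thm:lower} is $Z_1\cup\{g_0,g_2,0\}$. Its size and values are as stated.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an $\alpha$-approximate OSP mechanism exists. We build a decreasing sequence of boxes in which each bidder is \emph{active} or \emph{retired}. A retired bidder has one type. Initially, $N$ bidders are active with type set $Z_1\cup\{g_0,g_2\}$, and the others are retired with the zero type. We maintain the following at the start of each round $e=1,\dots,T+1$.
\begin{enumerate}
\item[(I1)] At least $N-(e-1)B^{2L+4}/4$ bidders are active. The type set of each consists of $Z_e$ and of the probes that she has not lost through move (d) below.
\item[(I2)] The retired bidders have total value at most $\gamma_e$, and their guarantees sum to at least $(e-1)M/B^3$.
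\end{enumerate}
The bound in (I1) is always at least $N/2$. For $e=T+1$, (I2) gives guarantees of $2M>m$, contradicting Observation~\ref{obs:supply}. It remains to carry out a round $e\le T$.

\medskip\noindent\emph{The moves.}
We repeatedly take a cut of the current box and apply to its bidder the first move that fits.
\begin{enumerate}
\item[(a)] If she still has $z_0$ and it is separated from $z_1$, delete $z_0$.
\item[(b)] If $z_j$ and $z_{j+1}$ are separated for some $j\ge1$, retire her. If $z_j$ cannot get $a_j/B$, give her type $z_j$ and call her \emph{starved}. Otherwise give her type $z_{j+1}$ and call her \emph{served}. In the second case Lemma~\ref{lem:mono}(ii) shows that she is guaranteed $a_j/B=a_{j+1}/(2B)$.
\item[(c)] If $c$ is separated from $z_J$, retire her with type $c$.
\item[(d)] Otherwise $c$ and all her types $z_j$ lie on one side. Delete the other side.
\end{enumerate}
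An active bidder always retains $z_1,\dots,z_J$ and $c$. Her \emph{lowest type} is $z_0$ if she still has it, and $z_1$ otherwise. She is \emph{damaged} if she has lost a type of $Z_{e+1}$.

Give weight $a_j$ to a bidder retired with type $z_j$ by move (b) in this round, and let $\Gamma$ be the total weight. Let $\nu$ be the number of active bidders without $z_0$, and let $\nu^*=B^{2L+2}$, so that $\nu^*y_3=\theta/B$. We stop as soon as move (c) is made, or $\Gamma\ge\theta$, or $\nu=\nu^*$.

Every weight is at least $y_3$, so move (b) is made at most $\theta/y_3=B^{2L+3}$ times. Hence some bidder is always active, and Lemma~\ref{lem:cut} supplies the cuts. Each move shrinks a finite box, so we do stop. Call a box of this round \emph{light} if $\Gamma<\theta$ and move (c) has not been made. Every box before the last is light, and $\nu\le\nu^*$ holds throughout.

We record a bound on the welfare. Suppose that every bidder $i$ who was active at the start of the round has some type $z_{j(i)}$ and receives $x_i$ units. The earlier retired bidders and the terms $\gamma\cp m$ contribute at most $\gamma+\gamma m\le\omega$. So the welfare is at most
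\begin{equation}\label{eq:welfare}
\omega+2\omega\sum_i\min\{x_i,a_{j(i)}\}.
\end{equation}

\begin{claim}\label{cl:big}
In a light box, the type $z_J$ of every active bidder can get $\theta$.
\end{claim}
\begin{proof}
Give her type $z_J$ and give the other active bidders their lowest types. The optimum is at least $\omega M$. If she receives $x$ units, then \eqref{eq:welfare} gives
\[
32\theta=M/\alpha\le1+2(x+\Gamma+\nu y_3)\le1+2x+4\theta.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:damaged}
In a light box, at most $3B^{2L+1}$ active bidders are damaged.
\end{claim}
\begin{proof}
Whenever move (d) deletes a type $f$ of a bidder, in this round or an earlier one, record one outcome that $f$ had just before the deletion. At that moment $f$ was separated from all the types she retains. So \eqref{eq:cut} holds between the recorded outcome of $f$ and every current outcome of every current type of this bidder.

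Fix a damaged bidder. By Claim~\ref{cl:big}, her type $z_J$ has an outcome $(x^*,p^*)$ with $x^*\ge\theta\ge y_0$.

Suppose first that she still has a probe. Let $f\in Z_{e+1}$ be a type that she has lost. By Observation~\ref{obs:steep} and Lemma~\ref{lem:mono}(i), applied to $z_J$ and $f$, the recorded outcome of $f$ has at least $y_0$ units. The same lemma, applied to $f$ and the probe, shows that the probe is guaranteed $y_2$. By Observation~\ref{obs:supply}, there are at most $m/y_2\le2B^{2L+1}$ such bidders.

Suppose next that she has lost both probes. Let $(\xi_0,\pi_0)$ and $(\xi_2,\pi_2)$ be the recorded outcomes of $g_0$ and $g_2$. We show that her type $c$ always receives either fewer than $y_2$ units or at least $y_0$ units. Let $(x,p)$ be an outcome of $c$ with $x\ge y_2$. Lemma~\ref{lem:mono}(i), applied to $z_J$ and $g_0$, gives $\xi_0\ge y_0$. Moreover, by \eqref{eq:cut},
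\begin{align*}
g_0(\xi_0)-\pi_0&\ge g_0(x^*)-p^*, &&\text{so }\ \pi_0\le p^*;\\
z_J(x^*)-p^*&\ge z_J(\xi_2)-\pi_2, &&\text{so }\ p^*\le\pi_2+z_J(m);\\
g_2(\xi_2)-\pi_2&\ge g_2(x)-p, &&\text{so }\ \pi_2\le p;\\
c(x)-p&\ge c(\xi_0)-\pi_0, &&\text{so }\ c(y_0)-c(x)\le\pi_0-p.
\end{align*}
Together these give $c(y_0)-c(x)\le z_J(m)$. By Observation~\ref{obs:steep}, $x\ge y_0$.

Assume that there are at least $M/y_1=B^{2L}$ bidders of this second kind. Give type $c$ to exactly $M/y_1$ of them, and give the other active bidders their lowest types. With $U=\gamma m^6$, the optimum is at least $UM$. At most $m/y_0$ of the chosen bidders receive $y_0$ or more units, and the others receive fewer than $y_2$. So the terms $U\cp{y_1}$ contribute at most
\[
U\left(\frac{m}{y_0}\,y_1+\frac{M}{y_1}\,y_2\right)\le\frac{3UM}{B}
\]
to the welfare. Everything else contributes at most $\gamma m^5+\gamma+3N\gamma m^3\le U$. The welfare is then at most $4UM/B<UM/\alpha$, a contradiction. Adding the bounds for the two kinds proves the claim.
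\end{proof}

\begin{claim}\label{cl:progress}
When we stop, the guarantees of the bidders retired in this round sum to at least $M/B^3$.
\end{claim}
\begin{proof}
We first rule out stopping with $\nu=\nu^*$. In that case the last move was (a), so the box is light. By Claim~\ref{cl:damaged}, at least $\nu^*-3B^{2L+1}\ge k_1$ undamaged active bidders have lost $z_0$. For each of them a cut separated $z_0$ from $z_1$. As $3\gamma m^3\le K/2$, Lemma~\ref{lem:anchor} shows that they are $K$-anchored. Restrict $k_1$ of them to $F_1\subseteq Z_{e+1}$, and restrict all other active bidders to $z_1$. The bidders with one type have total value at most $\gamma+3N\gamma m^3\le K$. This contradicts Proposition~\ref{prop:core}.

Suppose that we stop with move (c). Apply Claim~\ref{cl:big} and Lemma~\ref{lem:mono}(i) to the box just before that move. They show that $c$ is guaranteed $\theta\ge M/B^3$.

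In the remaining case, $\theta\le\Gamma<\theta+M\le2M$. Give the active bidders their lowest types. The optimum is at least $\omega\min\{\Gamma,M\}\ge\omega\Gamma/2$. Let $\Gamma'$ be the total weight of the served bidders of this round. In the sum in \eqref{eq:welfare}, the served bidders contribute at most $\Gamma'$, the starved ones at most $\Gamma/B$, and the active ones at most $\nu y_3\le\Gamma/B$. Hence
\[
\frac{16\Gamma}{B}=\frac{\Gamma}{2\alpha}\le1+2\Gamma'+\frac{4\Gamma}{B}.
\]
Since $\Gamma\ge\theta\ge B$, this gives $\Gamma'\ge2\theta/B$. The served bidders are guaranteed at least $\Gamma'/(2B)\ge M/B^3$ in total.
\end{proof}

To end the round, retire every damaged active bidder with type $z_1$. Restrict every other active bidder to $Z_{e+1}$ and her remaining probes. The last move was a retirement and damaged nobody, so the bound of Claim~\ref{cl:damaged} still holds. The round has therefore retired at most
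\[
B^{2L+3}+1+3B^{2L+1}\le B^{2L+4}/4
\]
bidders, which gives (I1). The retired bidders have total value at most $\gamma+3N\gamma m^3+2\gamma m^7\le\gamma_{e+1}$. With Claim~\ref{cl:progress}, this gives (I2).
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the result announced in the introduction.

\begin{cor}
For multi-unit auctions with decreasing marginal values, the optimal approximation ratio of deterministic OSP mechanisms is $\Theta(\log\mu/\log\log\mu)$ as $\mu=\min\{n,m\}\to\infty$. This holds both for arbitrary payments and for individually rational mechanisms without subsidies.
\end{cor}

\section{Conclusions}
Under decreasing marginal values, deterministic OSP mechanisms lose an unbounded factor of the welfare, and a simple ascending auction is optimal up to a constant. Randomization removes this loss \citep{RS25}, whereas subsidies do not.

We have not tried to optimize the constants, and the leading one remains open. Our hard types can be written with polylogarithmically many bits in $m$, but their values grow faster than any polynomial in $m$ when $\alpha$ is unbounded. It would be interesting to know whether polynomially bounded values admit a better ratio. Our proofs also compare outcomes from unrelated profiles in a box, so they do not extend directly to the larger class of weakly group-strategyproof mechanisms.

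\end{document}
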